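\documentclass{article}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage{microtype}
\usepackage{hyperref}
\newcommand{\tow}{\operatorname{tow}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{On minimum degrees of minimal Ramsey hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $h$-uniform hypergraph is \emph{minimal $q$-Ramsey} for the clique $K_t^{(h)}$ if every $q$-coloring of its hyperedges contains a monochromatic $K_t^{(h)}$ and no proper subhypergraph has this property.
Let $s_\ell(K_t^{(h)};q)$ be the smallest positive degree that a set of $\ell$ vertices can have in such a hypergraph.
We prove that, for all $t>h\geq3$, $q\geq2$, and $1\leq\ell\leq h-2$,
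\[
(R/k)^2\leq s_\ell(K_t^{(h)};q)\leq R^{10k^2},
\]
where $k=h-\ell$ and $R$ is the $q$-color Ramsey number of $K_{t-\ell}^{(k)}$.
In the remaining case $\ell=h-1$, we obtain the exact value $(t-h+1)^2$ for two colors.
This extends the theorem of Burr, Erd\H{o}s, and Lov\'asz (1976) to all uniformities and settles, up to a polynomial, the problem left open by Clemens and Person (2016), who treated $h=3$.
For fixed $h$ and $q\geq4$, the smallest minimum degree is a tower of height $h-1$ in $\Theta(t)$.
\end{abstract}

\section{Introduction}

Let $t>h\geq2$ and $q\geq2$ be integers and let $K_t^{(h)}$ be the complete $h$-uniform hypergraph on $t$ vertices.
An $h$-uniform hypergraph $G$ is \emph{$q$-Ramsey} for $K_t^{(h)}$ if there is a monochromatic copy of $K_t^{(h)}$ in every $q$-coloring of the hyperedges of $G$.
It is \emph{minimal} if none of its proper subhypergraphs is $q$-Ramsey for $K_t^{(h)}$.
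The least number of vertices of such a hypergraph is the \emph{Ramsey number} $R_h(t;q)$.

Put $\tow_1(x)=x$ and $\tow_{i+1}(x)=2^{\tow_i(x)}$.
For fixed $h$ and $q$, it is known~\cite{ehr65,er52,grs} that $R_h(t;q)=\tow_h(\Theta(t))$ if $h=2$ or $q\geq4$.
In the other cases, the Ramsey number lies between $\tow_{h-1}(\Omega(t^2))$ and $\tow_h(O(t))$.
Erd\H{o}s, Hajnal, and Rado~\cite{ehr65} conjectured that $R_3(t;2)$ grows doubly exponentially.

Burr, Erd\H{o}s, and Lov\'asz~\cite{bel76} began to investigate other parameters of minimal Ramsey graphs.
They found that, although every $2$-Ramsey graph for $K_t$ has exponentially many vertices, a minimal one can have a vertex of degree $(t-1)^2$, and that no smaller degree is possible.
Fox, Grinshpun, Liebenau, Person, and Szab\'o~\cite{fglps16} expressed the smallest minimum degree for $q$ colors as a packing parameter and bounded it by a polynomial in $q$ and $t$; see also~\cite{hrs18}.
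These results rest on \emph{signal senders}~\cite{bel76,bnr85,rs08}, which are gadgets that force two given edges to receive equal, or different, colors.

Hypergraphs have several notions of degree.
The \emph{degree} of a set $X$ of vertices is the number of hyperedges containing $X$.
For $1\leq\ell\leq h-1$, we let $s_\ell(K_t^{(h)};q)$ be the smallest positive degree of an $\ell$-element set, taken over all minimal $q$-Ramsey hypergraphs for $K_t^{(h)}$.
Minimal hypergraphs have no isolated vertices, so $s_1$ is the smallest minimum degree.
Clemens and Person~\cite{cp16} constructed signal senders for $3$-uniform cliques and used them to prove
\begin{equation}
\label{eq-CP}
\binom{R_2(t-1;q)}{2}\leq s_1(K_t^{(3)};q)\leq q^{20qt^4}
\qquad\text{and}\qquad
s_2(K_t^{(3)};2)=(t-2)^2.
\end{equation}
They asked for the right order of the exponent in the first estimate and left the uniformities $h\geq4$ open.

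The lower bound in~\eqref{eq-CP} holds because the link of a vertex has to be a Ramsey graph, and it carries over to every uniformity.
The question is whether this is the only substantial obstruction.
Can a vertex of a minimal Ramsey hypergraph have degree polynomial in the Ramsey number of the next lower uniformity?

\section{Our results}

We answer this question affirmatively, for every uniformity, every number of colors, and every $\ell\leq h-2$.

\begin{theorem}
\label{thm-main}
Let $t>h\geq3$, $q\geq2$, and $1\leq\ell\leq h-2$ be integers.
Put $k=h-\ell$, $m=t-\ell$, and $R=R_k(m;q)$.
Then
\[
\left(\frac Rk\right)^2\leq s_\ell(K_t^{(h)};q)\leq 2\,(qe^m\ln q)^{k+1}R^{(k+1)(k+2)}\leq R^{10k^2}.
\]
\end{theorem}

The exponent $10k^2$ depends on neither $t$ nor $q$.
For fixed $h$ and $q$, we obtain
\[
s_\ell(K_t^{(h)};q)=
\begin{cases}
2^{\Theta(t)}, & \ell=h-2,\\
\tow_{h-\ell}(\Theta(t)), & \ell\leq h-3\text{ and }q\geq4.
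\end{cases}
\]
In particular, the exponent in~\eqref{eq-CP} is linear in $t$.
For $\ell\leq h-3$ and $q\in\{2,3\}$, finding the tower height of $s_\ell$ is equivalent to finding that of the classical Ramsey number.
For example, $s_1(K_t^{(4)};2)$ is doubly exponential in $t$ if and only if the conjecture of Erd\H{o}s, Hajnal, and Rado holds.
We do not determine the best exponent of $R$ in Theorem~\ref{thm-main}.

For $\ell=h-1$ and two colors, we find the exact value.
The cases $h=2$ and $h=3$ are the results of~\cite{bel76} and~\cite{cp16}.

\begin{theorem}
\label{thm-codegree}
For all integers $t>h\geq2$, we have $s_{h-1}(K_t^{(h)};2)=(t-h+1)^2$.
\end{theorem}

Both theorems follow from an exact description of $s_\ell$.
Fix $t>h\geq2$, $q\geq2$, and $1\leq\ell\leq h-1$, and write $k=h-\ell$ and $m=t-\ell$, so that $m>k\geq1$.
A \emph{template} consists of a $k$-uniform hypergraph $L$ and families $\cF_1,\dots,\cF_q$ of $m$-element vertex sets, each set spanning a clique in $L$, that satisfy the following three conditions.
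\begin{enumerate}[(T1)]
\item If $Y\in\cF_i$, $Y'\in\cF_j$, and $i\neq j$, then $|Y\cap Y'|\leq k$.
\item For every $i$, every set of $m+1$ vertices of $L$ has a subset of size at most $h$ that lies in no member of $\cF_i$.
\item For every coloring of the hyperedges of $L$ with the colors $1,\dots,q$, there are $i$ and $Y\in\cF_i$ such that all hyperedges inside $Y$ have color $i$.
\end{enumerate}

\begin{theorem}
\label{thm-template}
The number $s_\ell(K_t^{(h)};q)$ is the minimum number of hyperedges of $L$ over all templates $(L,\cF_1,\dots,\cF_q)$.
\end{theorem}

For $h=2$, this is a reformulation of the packing characterization from~\cite{fglps16}.
Our proof uses no signal senders.
We label the hyperedges with their intended colors and apply a structural Ramsey theorem to make any given coloring constant on each label.
The labels themselves form a coloring with no monochromatic clique.

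To prove Theorem~\ref{thm-main}, we build a template from many almost disjoint sets of size $R$ and give each of them an independent random label.
Ramsey's theorem supplies a monochromatic clique in each set, and there are enough sets for a union bound over all colorings.
Placing random complete multipartite structures in the blocks of a design is a technique of Brown and R\"odl~\cite{br91} and Dudek and R\"odl~\cite{dr11}.
Random choices are combined with Ramsey's theorem on $R$-element subsets also in~\cite{bg26,cdlrs17}, where the union bound runs over hypergraph containers.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and $e(L)$ for the number of hyperedges of $L$.
The \emph{link} of an $\ell$-element set $X$ in an $h$-uniform hypergraph $G$ is the $(h-\ell)$-uniform hypergraph on $V(G)\setminus X$ whose hyperedges are the sets $g$ with $g\cup X\in E(G)$.

We work with finite \emph{structures} in a language with relation symbols and function symbols, where the functions may be partial.
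An \emph{embedding} of a structure $A$ into a structure $B$ is an injection $\varphi$ with the following properties for every tuple $\bar a$ from $A$.
\begin{itemize}
\item A relation holds on $\bar a$ if and only if it holds on $\varphi(\bar a)$.
\item A function $f$ is defined on $\bar a$ if and only if it is defined on $\varphi(\bar a)$, and then $f(\varphi(\bar a))=\varphi(f(\bar a))$.
\end{itemize}
We call $A$ a \emph{substructure} of $B$ if the inclusion map is an embedding.
Substructures are therefore closed under the functions.

If $B_1$ and $B_2$ intersect exactly in a common substructure, possibly empty, then their \emph{free amalgam} is their union, with no further related tuples and no further function values.
A \emph{free amalgamation class} is a class of finite structures that is closed under isomorphisms, substructures, and free amalgams.
For such a class $\cK$, let $\cK^<$ consist of all members of $\cK$ equipped with arbitrary linear orders of their vertices.
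Embeddings of ordered structures also preserve the order.

We use the following theorem of Evans, Hubi\v{c}ka, and Ne\v{s}et\v{r}il~\cite[Theorem~1.3]{ehn21}, which extends the Ne\v{s}et\v{r}il--R\"odl theorem~\cite{nr77} to languages with functions.

\begin{theorem}[\cite{ehn21}]
\label{thm-EHN}
Let $\cK$ be a free amalgamation class and let $q$ be a positive integer.
For all $A,B\in\cK^<$, there is $C\in\cK^<$ with the following property.
For every $q$-coloring of the substructures of $C$ isomorphic to $A$, there is a substructure of $C$ isomorphic to $B$ in which all substructures isomorphic to $A$ have the same color.
\end{theorem}

In our application, the relations record the labels of the hyperedges.
The functions ensure that one distinguished $\ell$-tuple determines an entire copy of the template, which keeps the degree of this tuple small.

\section{Proof of Theorem~\ref{thm-template}}

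Call a $q$-coloring \emph{good} if it has no monochromatic $K_t^{(h)}$.
We first show that links in minimal Ramsey hypergraphs carry templates.

\begin{lemma}
\label{lem-link}
Let $G$ be minimal $q$-Ramsey for $K_t^{(h)}$ and let $X$ be an $\ell$-element set of positive degree in $G$.
Then there is a template whose hypergraph $L$ is the link of $X$.
\end{lemma}
\begin{proof}
By minimality, the hyperedges of $G$ that do not contain $X$ have a good coloring $\chi$.
Let $\cF_i$ consist of the $m$-element sets $Y\subseteq V(G)\setminus X$ such that $X\cup Y$ spans a clique in $G$ and all hyperedges inside $X\cup Y$ that do not contain $X$ have color $i$.
Every such $Y$ spans a clique in $L$.
Fix a vertex $x\in X$.

If $Y\in\cF_i$ and $Y'\in\cF_j$ share $k+1$ vertices, then these vertices together with $X\setminus\{x\}$ form a hyperedge that has both color $i$ and color $j$.
Hence $i=j$, which proves (T1).

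Suppose that a set $Z$ of $m+1$ vertices violates (T2) for some $i$.
The set $Z\cup(X\setminus\{x\})$ has $t$ vertices.
Each of its $h$-element subsets lies in $X\cup Y$ for some $Y\in\cF_i$ and does not contain $X$, so it is a hyperedge of color $i$.
This is impossible, as $\chi$ is good.

Finally, take any $q$-coloring of $L$ and extend $\chi$ to $G$ by giving $g\cup X$ the color of $g$.
There is a copy of $K_t^{(h)}$ in some color $i$, and it must use a hyperedge containing $X$.
Its vertex set is thus $X\cup Y$, where $Y\in\cF_i$ and all hyperedges of $L$ inside $Y$ have color $i$.
This proves (T3).
\end{proof}

For the converse, fix a template $(L,\cF_1,\dots,\cF_q)$ with $V=V(L)$.
Take the language with $h$-ary relations $E_1,\dots,E_q$ and an $\ell$-ary partial function $f_v$ for each $v\in V$.
Let $\cK$ be the class of finite structures satisfying the following conditions.
\begin{enumerate}[(a)]
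\item The relations $E_1,\dots,E_q$ are pairwise disjoint $h$-uniform hypergraphs, that is, symmetric relations on tuples of distinct vertices. We call the members of $E_i$ \emph{hyperedges with label $i$}.
\item No $E_i$ contains a copy of $K_t^{(h)}$.
\item If some $f_v$ is defined on a tuple, then no hyperedge contains all entries of this tuple.
\end{enumerate}

\begin{lemma}
\label{lem-class}
The class $\cK$ is a free amalgamation class.
\end{lemma}
\begin{proof}
The three conditions pass to substructures.
Consider the free amalgam of $B_1,B_2\in\cK$ over $A$.
A hyperedge of both $B_1$ and $B_2$ lies in $A$, so it has a single label and (a) holds.
Any two vertices of a clique lie in a common hyperedge, so each clique lies in $B_1$ or in $B_2$.
This gives (b).

For (c), suppose that $f_v$ is defined on a tuple $\bar a$ in $B_1$ and that a hyperedge of $B_2$ contains all entries of $\bar a$.
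These entries lie in $A$.
Since $A$ is a substructure of both $B_1$ and $B_2$, the function $f_v$ is defined on $\bar a$ in $A$ and hence in $B_2$.
This contradicts $B_2\in\cK$.
The case with $B_1$ and $B_2$ exchanged is the same.
\end{proof}

We now encode the template as a structure $P$.
Its vertex set is $X\cup V$, where $X=\{x_1,\dots,x_\ell\}$ consists of new vertices.
The hyperedges with label $i$ are the $h$-element sets that do not contain $X$ and lie in $X\cup Y$ for some $Y\in\cF_i$.
Each $f_v$ is defined only on the tuple $\bar x=(x_1,\dots,x_\ell)$, where it takes the value $v$.

\begin{lemma}
\label{lem-P}
The structure $P$ belongs to $\cK$.
\end{lemma}
\begin{proof}
Every hyperedge of $P$ has at least $h-(\ell-1)=k+1$ vertices in $V$, so its label is unique by (T1).
Condition (c) holds by definition.

Suppose that a set $T$ of $t$ vertices spans a clique in $E_i$.
No hyperedge contains $X$, so $T$ does not contain $X$.
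It therefore contains a set $Z\subseteq V$ of size $t-(\ell-1)=m+1$.
Every subset of $Z$ of size at most $h$ extends to a hyperedge with label $i$ inside $T$, and so it lies in a member of $\cF_i$.
This contradicts (T2).
\end{proof}

\begin{lemma}
\label{lem-host}
There is $C\in\cK$ with the following property.
For every good coloring $\chi$ of the hyperedges of $C$, there are an embedding $\varphi$ of $P$ into $C$ and a permutation $\sigma$ of $[q]$ such that $\chi(\varphi(g))=\sigma(i)$ for every $i\in[q]$ and every hyperedge $g$ of $P$ with label $i$.
\end{lemma}
\begin{proof}
For each pair $i<j$ from $[q]$, take a copy $Q_{ij}$ of $K_t^{(h)}$ in which one hyperedge has label $i$ and all others have label $j$.
Let $B_0$ be the disjoint union of $P$ and all the structures $Q_{ij}$, ordered arbitrarily.
Then $B_0\in\cK^<$.

Let $A_i\in\cK^<$ be a single hyperedge with label $i$.
By (a) and (c), the substructures isomorphic to $A_i$ in any member of $\cK^<$ are exactly its hyperedges with label $i$.
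For $i=1,\dots,q$, let $B_i$ be the structure given by Theorem~\ref{thm-EHN} for $A_i$ and $B_{i-1}$.
We let $C$ be $B_q$ without its order.

Given $\chi$, we find a copy of $B_{q-1}$ in $B_q$ in which all hyperedges with label $q$ have the same color.
Inside it, we find a copy of $B_{q-2}$ in which the same holds for label $q-1$, and so on.
We end with a copy of $B_0$ and a map $\sigma\colon[q]\to[q]$ such that all hyperedges with label $i$ in this copy have color $\sigma(i)$.
If $\sigma(i)=\sigma(j)$ for some $i<j$, then the copy of $Q_{ij}$ is monochromatic.
Since $\chi$ is good, $\sigma$ is a permutation.
The copy of $P$ inside the copy of $B_0$ gives $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-template}]
By Lemma~\ref{lem-link}, it suffices to show that $s_\ell(K_t^{(h)};q)\leq e(L)$ for the template fixed above.
Let $G_0$ be the hypergraph formed by all hyperedges of the structure $C$ from Lemma~\ref{lem-host}.
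By (b), the labels are a good coloring of $G_0$.
Form $G$ from $G_0$ by adding the hyperedges $\varphi(X\cup g)$ for all $g\in E(L)$ and all embeddings $\varphi$ of $P$ into $C$.

We first show that each set $\varphi(X)$ has degree exactly $e(L)$ in $G$.
By (c), no hyperedge of $G_0$ contains $\varphi(X)$.
Suppose that $\varphi(X)\subseteq\psi(X\cup g)$ for an embedding $\psi$ of $P$ and some $g\in E(L)$.
The functions $f_v$ are defined on $\varphi(\bar x)$ in $C$, and so they are defined on $\psi^{-1}(\varphi(\bar x))$ in $P$.
This tuple must be $\bar x$.
Hence $\psi(\bar x)=\varphi(\bar x)$, and
\[
\psi(v)=f_v(\psi(\bar x))=f_v(\varphi(\bar x))=\varphi(v)\qquad\text{for every }v\in V.
\]
Thus $\psi=\varphi$, and the only hyperedges containing $\varphi(X)$ are those added for $\varphi$.

Next, we show that $G$ is $q$-Ramsey for $K_t^{(h)}$.
Suppose that $\chi$ is a good coloring of $G$, and apply Lemma~\ref{lem-host} to its restriction to $G_0$ to get $\varphi$ and $\sigma$.
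Give each $g\in E(L)$ the color $\sigma^{-1}(\chi(\varphi(X\cup g)))$.
By (T3), there are $i$ and $Y\in\cF_i$ such that all hyperedges of $L$ inside $Y$ get color $i$.
Then all $h$-element subsets of $\varphi(X\cup Y)$ that contain $\varphi(X)$ are hyperedges of color $\sigma(i)$.
The other $h$-element subsets are images of hyperedges of $P$ with label $i$, so they have color $\sigma(i)$ too.
We have found a monochromatic $K_t^{(h)}$, a contradiction.

Let $G'$ be a minimal $q$-Ramsey subhypergraph of $G$.
Since $G_0$ has a good coloring, $G'$ contains an added hyperedge $\varphi(X\cup g)$.
The degree of $\varphi(X)$ in $G'$ is then positive and at most $e(L)$.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}

Here $m>k\geq2$ and $R=R_k(m;q)\geq m$.
We set $K=qe^m\ln q>1$ and use Bertrand's postulate to choose a prime $p$ with
\begin{equation}
\label{eq-p}
K^{k+1}R^{k^2+2k+2}<p^k\leq2^kK^{k+1}R^{k^2+2k+2}.
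\end{equation}
Then $p>R$, so we can regard $[R]$ as a subset of the field $\mathbb F_p$.

Let $V=[R]\times\mathbb F_p$ and call a subset of $V$ \emph{transversal} if its elements have distinct first coordinates.
Let $L$ be the hypergraph of all transversal $k$-element subsets of $V$.
We have
\begin{equation}
\label{eq-L}
e(L)=\binom Rkp^k\leq\frac{R^kp^k}{k!}.
\end{equation}

A \emph{block} is a set $\{(a,f(a)):a\in[R]\}$, where $f$ is a polynomial over $\mathbb F_p$ of degree at most $k$.
Each block spans a copy of $K_R^{(k)}$ in $L$.
By interpolation, there are $p^{k+1}$ blocks, and every transversal $(k+1)$-element set lies in exactly one of them.
In particular, distinct blocks share at most $k$ vertices.

A \emph{simplex} of a family $\cB$ of blocks is a transversal $(k+2)$-element set that lies in no block, although each of its $(k+1)$-element subsets lies in a member of $\cB$.
We first find a family with no simplices and with many more members than $L$ has hyperedges.

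\begin{lemma}
\label{lem-blocks}
There is a family $\cB$ of more than $K\cdot e(L)$ blocks that has no simplex.
\end{lemma}
\begin{proof}
Select each block independently with probability $\gamma=(R^{k+2}p)^{-1/(k+1)}$.
If a transversal $(k+2)$-element set lies in no block, then its $k+2$ subsets of size $k+1$ lie in distinct blocks.
The expected number of simplices is therefore at most
\[
\binom R{k+2}p^{k+2}\gamma^{k+2}\leq\frac12R^{k+2}p^{k+2}\gamma^{k+2}=\frac12\gamma p^{k+1},
\]
while the expected number of selected blocks is $\gamma p^{k+1}$.
For each simplex, delete one of the blocks containing its $(k+1)$-element subsets.
For some outcome, this leaves a family $\cB$ with no simplex and with $|\cB|\geq\gamma p^{k+1}/2$.

By~\eqref{eq-p}, we have $(\gamma p)^{k+1}=p^k/R^{k+2}>(KR^k)^{k+1}$.
Together with~\eqref{eq-L} and $k\geq2$, this gives $|\cB|>KR^kp^k/2\geq K\cdot e(L)$.
\end{proof}

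Fix such a family $\cB$.
A \emph{labeling} assigns to each $B\in\cB$ a pair $(i_B,\pi_B)$, where $i_B\in[q]$ and $\pi_B$ is a map from $B$ to $[m]$.
Given a labeling, we define
\[
\cF_i=\bigcup_{B\in\cB:\ i_B=i}\{Y\subseteq B:\pi_B\text{ maps }Y\text{ bijectively onto }[m]\}.
\]
Each member of $\cF_i$ has $m$ vertices and spans a clique in $L$.

\begin{lemma}
\label{lem-every}
For every labeling, the families $\cF_1,\dots,\cF_q$ satisfy \textup{(T1)} and \textup{(T2)}.
\end{lemma}
\begin{proof}
Members of different families come from different blocks, which gives (T1).

Suppose that a set $Z$ of $m+1$ vertices violates (T2) for some $i$.
Since $k+1\leq h$, every $(k+1)$-element subset of $Z$ lies in a member of $\cF_i$, and thus in a member of $\cB$.
In particular, $Z$ is transversal.
As $\cB$ has no simplex, each $(k+2)$-element subset of $Z$ lies in a block.
Consequently, two $(k+1)$-element subsets of $Z$ that differ in one element lie in the same block.
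Any two $(k+1)$-element subsets of $Z$ are connected by a sequence of such exchanges, so $Z$ lies in a single block $B\in\cB$.

Since $|Z|=m+1$, two distinct vertices of $Z$ have the same image under $\pi_B$.
Extend them to a $(k+1)$-element subset of $Z$ and take a set $Y\in\cF_i$ containing it.
The block from which $Y$ comes shares $k+1$ vertices with $B$, so it is $B$.
But $\pi_B$ is not injective on $Y$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem-some}
For some labeling, the families $\cF_1,\dots,\cF_q$ satisfy \textup{(T3)}.
\end{lemma}
\begin{proof}
Choose all the values $i_B$ and $\pi_B(v)$ independently and uniformly at random.
Fix a $q$-coloring $\chi$ of $L$.
By the definition of $R$, each $B\in\cB$ contains an $m$-element set $Y_B$ whose hyperedges all have the same color $c_B$.
We choose these sets using only $\chi$, without regard to the labeling.

The probability that $i_B=c_B$ and that $\pi_B$ is injective on $Y_B$ equals
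\[
\frac1q\cdot\frac{m!}{m^m}\geq\frac1{qe^m}.
\]
These events are independent for distinct blocks.
If one of them occurs, then $Y_B\in\cF_{c_B}$, so (T3) holds for $\chi$.
Hence (T3) fails for $\chi$ with probability at most $\exp(-|\cB|/(qe^m))$.
By Lemma~\ref{lem-blocks}, the probability that it fails for some coloring is at most
\[
q^{e(L)}\exp\left(-\frac{|\cB|}{qe^m}\right)<q^{e(L)}\exp\left(-\frac{K\cdot e(L)}{qe^m}\right)=1.\qedhere
\]
\end{proof}

It remains to collect the estimates and to prove the lower bound.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Lemmas~\ref{lem-every} and~\ref{lem-some}, there is a template on $L$.
Theorem~\ref{thm-template}, together with~\eqref{eq-p} and~\eqref{eq-L}, gives
\[
s_\ell(K_t^{(h)};q)\leq e(L)\leq\frac{2^k}{k!}K^{k+1}R^{k^2+3k+2}\leq2K^{k+1}R^{(k+1)(k+2)}.
\]

We now bound $K$ in terms of $R$.
We have $q<\binom Rk\leq R^k$, since otherwise all hyperedges of $K_R^{(k)}$ could receive different colors.
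Thus $q\ln q\leq R^{2k}$.
We claim that also $e^m\leq R^{2k}$.
If $m=k+1$, this follows from $R\geq m\geq3$.
If $m\geq k+2$, then a random $2$-coloring of $K_R^{(k)}$ shows that $\binom Rm2^{1-\binom mk}\geq1$, and so
\[
R^m\geq m!\,2^{\binom mk-1}\geq2^{\binom m2}.
\]
As $m\geq4$, we get $e^m\leq4^{m-1}\leq R^4\leq R^{2k}$.
Therefore $K\leq R^{4k}$ and
\[
2K^{k+1}R^{(k+1)(k+2)}\leq R^{5k^2+7k+3}\leq R^{10k^2}.
\]

For the lower bound, we follow Chv\'atal's argument for size Ramsey numbers of cliques; see~\cite{efrs78}.
Let $L'$ be the hypergraph of any template.
By (T3), it is $q$-Ramsey for $K_m^{(k)}$.
Let $\Gamma$ be the graph of all pairs that lie in a hyperedge of $L'$.
A proper coloring of $\Gamma$ with $R-1$ colors would map each hyperedge and each clique of $L'$ injectively into $[R-1]$.
We could then pull back a $q$-coloring of $K_{R-1}^{(k)}$ with no monochromatic $K_m^{(k)}$ to such a coloring of $L'$, which is impossible.
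So $\Gamma$ has chromatic number at least $R$, and hence at least $\binom R2$ edges.
It follows that
\[
e(L')\geq\binom R2\Big/\binom k2\geq\left(\frac Rk\right)^2,
\]
and Theorem~\ref{thm-template} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm-codegree}}

Now $k=1$, $q=2$, and $m=t-h+1$.
The hyperedges of a template are single vertices, so (T3) concerns vertex colorings.
By Theorem~\ref{thm-template}, we have to show that a smallest template has $m^2$ hyperedges.
Both bounds follow the argument of Burr, Erd\H{o}s, and Lov\'asz~\cite{bel76} for graphs.

For the upper bound, take $m$ disjoint \emph{rows} with $m$ vertices each, and let every vertex be a hyperedge.
Let $\cF_1$ consist of the rows and let $\cF_2$ consist of the sets with one vertex in each row.
Condition (T1) is immediate.
Any $m+1$ vertices include two from different rows and two from the same row, which gives (T2).
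In any $2$-coloring, either some row has only vertices of color $1$ or each row has a vertex of color $2$, which gives (T3).

For the lower bound, consider any template and a maximal collection of pairwise disjoint members of $\cF_1$.
Suppose that it has at most $m-1$ members.
Give color $2$ to their vertices and color $1$ to all other vertices.
By maximality, every member of $\cF_1$ has a vertex of color $2$.
By (T1), every member of $\cF_2$ has at most $m-1$ vertices of color $2$.
This contradicts (T3).
Thus $\cF_1$ has $m$ pairwise disjoint members, and the template has at least $m^2$ hyperedges.\qed

\paragraph{Remark.}
For fixed $k$, $m$, and $q$, the uniformity $h$ enters the definition of a template only through (T2), which becomes weaker as $h$ grows.
Theorem~\ref{thm-template} therefore gives
\[
s_{\ell+1}(K_{t+1}^{(h+1)};q)\leq s_\ell(K_t^{(h)};q).
\]
In particular, $s_{h-1}(K_t^{(h)};q)\leq s_1(K_{t-h+2}^{(2)};q)$ for every $q\geq2$.
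So every upper bound for minimal Ramsey graphs, such as the polynomial bounds from~\cite{fglps16,hrs18}, also bounds $s_{h-1}$ in all uniformities.

\end{document}
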